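\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Subadjunction without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\OO}{\mathcal O}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove the subadjunction formula of Fujino and Gongyo for minimal log
canonical centers directly on a log resolution. The proof uses neither
dlt blow-ups nor Ambro's canonical bundle formula, and it yields the
latter along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

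Our purpose is to give a direct proof of the following theorem. It is due
to Fujino and Gongyo, who treat projective $X$ in \cite[Theorem 1.2]{FG}
and affine $X$ in \cite[Theorem 7.2]{FG}.

\begin{thm}[Subadjunction]\label{main}
Let $\mathbb K=\mathbb Q$ or $\mathbb R$. Let $(X,D)$ be a
quasi-projective log canonical pair, with $D$ an effective
$\mathbb K$-divisor, and let $W$ be a minimal lc center of $(X,D)$.
Then $W$ carries an effective $\mathbb K$-divisor $D_W$ for which
$(W,D_W)$ is klt and
$$
(K_X+D)|_W\sim_{\mathbb K}K_W+D_W.
$$
Hence the singularities of $W$ are rational.
\end{thm}

We obtain it by applying the next theorem to a stratum of an arbitrary
projective log resolution. The boundary of the stratum has a negative
part $N$. Instead of contracting $N$, we bound the order of poles along it.

\begin{thm}[Canonical bundle formula]\label{cbf}
Let $f:Z\to W$ be a projective surjective morphism of quasi-projective
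varieties, with $Z$ smooth and $W$ normal. Let $B$ and $N$ be effective
$\mathbb Q$-divisors on $Z$ without common components such that $B+N$ has
simple normal crossing support, $\lfloor B\rfloor=0$, and
$$
K_Z+B-N\sim_{\mathbb Q}f^*A
$$
for a $\mathbb Q$-Cartier $\mathbb Q$-divisor $A$ on $W$. Put
$E=\lceil N\rceil$ and assume that
\begin{itemize}
\item[(a)] $f_*\OO_Z(kE)=f_*\OO_Z$ for every $k\geq 0$, and
\item[(b)] for some very ample divisor $L$, the rank of
$f_*\OO_Z(L+kE)$ is bounded independently of $k$.
\end{itemize}
Then $A\sim_{\mathbb Q}K_W+D_W$ for an effective $\mathbb Q$-divisor
$D_W$ such that $(W,D_W)$ is klt.
\end{thm}

Kawamata proved subadjunction up to a small ample divisor, when $X$
carries a klt boundary smaller than $D$ (cf.~\cite[Theorem 1]{K2}). The
proof of the exact formula in \cite{FG} is a short deduction from two deep
results. One is the existence of dlt blow-ups, which rests on \cite{BCHM}.
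The other is Ambro's formula \cite[Theorem 4.1]{A2}, which is where the
divisor $D_W$ really comes from. It rests on semistable reduction,
canonical extensions of variations of Hodge structure, algebraicity of
period maps, and the descent of the moduli b-divisor \cite{A1}. For real
coefficients, \cite{FG} also uses Shokurov's polytope and two abundance
theorems. The recent proofs of b-semiampleness \cite{BFMT, HLS} do not
shorten this route, since they use Ambro's results and require the
boundary to be effective on the generic fiber.

The proof below uses none of these. It takes more lines than the
deduction in \cite{FG} because it constructs $D_W$; the simplification is
in the argument as a whole. We approximate one plurisubharmonic function,
minus the logarithm of the volume of the fibers, by logarithms of rational
functions. Apart from textbook material (resolution, flattening,
Kawamata--Viehweg vanishing, and Hodge theory for smooth families), we
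quote four results, each stated where it is needed: the normality of $W$,
the existence of quotients by constructible equivalence relations, a
curvature criterion for bigness, and the Ohsawa--Takegoshi theorem.

Several ideas are borrowed. The divisor in Lemma \ref{norm} is that of
\cite[Lemma 1.1]{FG}; only the check of its singularities is different.
Fiber integrals serve as metrics in work on subadjunction by Berndtsson
and P\u aun \cite{BP} and by Kim \cite{Kim}. The principle that a family is
trivial in the directions of zero curvature, and its use to obtain
bigness on a parameter space, come from Kawamata \cite{K1} and Ambro
\cite[Sections 2 and 3]{A2}. Lemma \ref{flat} is a form of this principle
which needs no effective model of the fibers. The proof of effectivity
follows \cite{K2}, the approximation follows \cite{DEL}, and Lemma
\ref{poles} is an instance of Siu's inductive extension method
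(cf.~\cite{S, P, HM}).

The paper is arranged as follows. Section \ref{sec-finite} deals with
generically finite morphisms. In Section \ref{sec-int}, we show that the
fiber integral descends to a variety on which it is strictly
plurisubharmonic somewhere. Theorem \ref{cbf} is proved in Section
\ref{sec-cbf}, and Theorem \ref{main} in Section \ref{sec-sub}.

\begin{notation}
Varieties are defined over $\mathbb C$, and our terminology for pairs is
that of \cite{KM}. We say {\em sub klt} when the boundary need not be
effective, and we write {\em psh} for plurisubharmonic. Pull-backs of
functions are often left implicit.

Let $V$ be normal and let $K_V=\dv\eta$ for a rational top form $\eta$.
Suppose that $K_V+\Gamma$ is $\mathbb K$-Cartier, with local equation
$a\in\mathbb C(V)^*\otimes\mathbb K$. Then $(V,\Gamma)$ is sub klt if and
only if the measure $|\eta/a|^2$ is {\em locally finite}, that is, has
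finite mass near every point of $V$. Indeed, on a log resolution its
density is comparable to $\prod|x_i|^{2a_i}$, where the $a_i$ are the
discrepancies.
\end{notation}

\section{Generically finite morphisms}\label{sec-finite}

The main lemma of \cite{FG} follows from the inequality of arithmetic and
geometric means. We will need only its klt case.

\begin{lem}\label{norm}
Let $h:V\to W$ be a proper, surjective and generically finite morphism of
normal varieties. Let $(V,D_V)$ be klt {\em(}resp.~lc{\em)} with
$D_V\geq0$ and $K_V+D_V\sim_{\mathbb K}h^*A$, where $A$ is
$\mathbb K$-Cartier. Then $A\sim_{\mathbb K}K_W+D_W$ for a klt
{\em(}resp.~lc{\em)} pair $(W,D_W)$ with $D_W\geq 0$.
\end{lem}

\begin{proof}
Let $d=\deg h$, $K_W=\dv\eta$ and $K_V=\dv h^*\eta$. Write
$K_V+D_V=h^*A+\dv g$ with $g\in\mathbb C(V)^*\otimes\mathbb K$, and put
$$
D_W=A-K_W+\tfrac1d\dv\Nm(g)=\tfrac1d\bigl(h_*D_V+h_*K_V-dK_W\bigr).
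$$
This is effective by the ramification formula. Let $a$ be a local
equation of $A$. At a general point $w\in W$ we have
$$
|\Nm(g)|^{-2/d}\Bigl|\frac\eta a\Bigr|^2
\leq\frac1d\sum_{h(v)=w}|g(v)|^{-2}\Bigl|\frac\eta a\Bigr|^2
=\frac1d\,h_*\Bigl|\frac{h^*\eta}{ag}\Bigr|^2 .
$$
Since $h$ is proper, this proves the klt case. For the lc case, take
locally on $W$ a regular function $u\neq0$ such that both varieties are
smooth and both boundaries vanish where $u$ is invertible. Either pair is
lc if and only if $|u|^\varepsilon$ times its measure is locally finite
for all $\varepsilon>0$, so the same inequality applies.
\end{proof}

\section{Fiber integrals}\label{sec-int}

\begin{say}[Setting]\label{setting}
We keep the hypotheses of Theorem \ref{cbf} and assume that
$f_*\OO_Z=\OO_W$. Let $n\geq 0$ be the relative dimension, and let
$K_W=\dv\eta$. Choose a rational $m$-canonical form $\Phi$ on $Z$, and
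define a relative $m$-canonical form $\theta$, so that
\begin{equation}\label{Phi}
\tfrac1m\dv\Phi=f^*A+N-B,\qquad \Phi=(f^*\eta)^{\otimes m}\otimes\theta .
\end{equation}
By (b), the rank of $f_*\OO_Z(L+kE)$ is constant for $k\geq c$, for some
$c\geq 0$. By (a) and generic base change, there is a dense smooth affine
open set $U\subset W$, disjoint from the supports of $A$ and $K_W$, with
the following properties.
\begin{itemize}
\item[(i)] Over $U$, the morphism $f$ is smooth and $B+N$ has relatively
simple normal crossing support.
\item[(ii)] $H^0(Z_t,E)=\mathbb C$ for every $t\in U$.
\item[(iii)] There are $s_0,\dots,s_r\in H^0(Z_U,L+cE)$ which give a basis
of $H^0(Z_t,L+(c+2)E)$ for every $t\in U$.
\end{itemize}
We will shrink $U$ freely. Since $\lfloor B\rfloor=0$, the function
$$
\varphi(t)=-\log\int_{Z_t}|\theta_t|^{2/m}
$$
is finite on $U$.

The map $\iota_t=(s_0:\dots:s_r)$ embeds $Z_t\setminus\Supp E$ in
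$\mathbb P^r$. Let $F_t$ be the closure of its image, and regard
$\theta_t$ as a rational form on $F_t$. Let
$R\subset U\times U\times\mathbb C^*$ consist of the triples
$(t,t',\lambda)$ for which some $g\in\mathrm{PGL}_{r+1}(\mathbb C)$ satisfies
$$
g(F_t)=F_{t'},\qquad g^*\theta_{t'}=\lambda\theta_t .
$$
The set $R$ is constructible by Chevalley's theorem. Indeed, for
$x\in Z_t$ and $x'\in Z_{t'}$ outside $\Supp(B+N)$, it is a constructible
condition that $g$ sends $\iota_t(x)$ to $\iota_{t'}(x')$, matches the
tangent spaces, and pulls $\theta_{t'}(x')$ back to $\lambda\theta_t(x)$.
We are asking that such pairs $(x,x')$ form a set of dimension $n$.

We write $t\approx t'$ if $(t,t',\lambda)\in R$ for some $\lambda$. This
is an equivalence relation. Change of variables in the integral gives
\begin{equation}\label{change}
\varphi(t)=\varphi(t')+\tfrac1m\log|\lambda|^2
\qquad\text{for }(t,t',\lambda)\in R.
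\end{equation}
\end{say}

\begin{lem}\label{flat}
After shrinking $U$, the function $\varphi$ is smooth and psh. If it is
harmonic on an embedded disc $\Delta\subset U$ with center $0$, then
$t\approx0$ for all $t\in\Delta$ near $0$.
\end{lem}

\begin{proof}
Let $p:\widetilde Z\to Z_U$ be an equivariant projective resolution of the
$\mathbb Z/m$-cover, possibly disconnected, obtained by adjoining an
$m$-th root $\omega$ of $\theta$. We may assume that $\widetilde Z$ is
smooth over $U$ and that no component of a fiber lies over $\Supp(B+N)$.
The relative $n$-form $\omega$ is locally square integrable, hence
holomorphic. The group acts on it by a character $\chi$.

Let $\Delta\subset U$ be a disc with coordinate $t$. We will use the
following observation.
\begin{itemize}
\item[$(*)$] Over an open subset of $Z_t$ (resp.~$Z_\Delta$), a
holomorphic top form of character $\chi$ is $u\,\omega$
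(resp.~$u\,dt\wedge\omega$) for a section $u$ of $\OO(E)$.
\end{itemize}
Indeed, $u$ is invariant, so it is a meromorphic function downstairs.
Square integrability says that the coefficients of $\dv u+N-B$ exceed
$-1$, whence $\dv u+E\geq0$.

\smallskip
{\em Step 1: the curvature.}
The Hermitian form
$\langle\alpha,\beta\rangle=i^{n^2}\int\alpha\wedge\overline\beta$ on
$H^n(\widetilde Z_t,\mathbb C)$ is flat, and
$\langle\omega,\omega\rangle=me^{-\varphi}$. In particular, $\varphi$ is
smooth. The Gauss--Manin derivative $\omega'$ of $\omega$ with respect to
$t$ is primitive, has character $\chi$, and lies in
$H^{n,0}\oplus H^{n-1,1}$. By $(*)$ and (ii), its $(n,0)$-part is a
multiple of $\omega$. If $\kappa$ is its $(n-1,1)$-part, then
$$
\frac{\partial^2\varphi}{\partial t\,\partial\bar t}
=\frac{|\langle\omega',\omega\rangle|^2}{\langle\omega,\omega\rangle^2}
-\frac{\langle\omega',\omega'\rangle}{\langle\omega,\omega\rangle}
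=-\frac{\langle\kappa,\kappa\rangle}{\langle\omega,\omega\rangle}.
$$
By the Hodge--Riemann relations, this is nonnegative and vanishes only
where $\kappa=0$. Thus $\varphi$ is psh. From now on $\varphi|_\Delta$ is
harmonic, so that $\kappa=0$ on $\Delta$.

\smallskip
{\em Step 2: lifting $\omega$.}
By Griffiths' description of the Gauss--Manin connection
(cf.~\cite[Chapter 10]{Vo}), $\kappa$ is, up to sign, the image of
$\omega$ under the connecting map of
$$
0\to\Omega^{n-1}_{\widetilde Z_\Delta/\Delta}
\xrightarrow{\,dt\wedge\,}\Omega^n_{\widetilde Z_\Delta}
\to\Omega^n_{\widetilde Z_\Delta/\Delta}\to0 .
$$
Since $\Delta$ is Stein, $\omega$ lifts to a holomorphic $n$-form $\Omega$
on $\widetilde Z_\Delta$.

Let $g_{\alpha\beta}$ be transition functions of $L$ on $Z_\Delta$, and
let $\ell\in H^1(\widetilde Z_\Delta,\Omega^1)$ be the class of
$d\log g_{\alpha\beta}$. On each fiber, $c_1(p^*L)$ is represented by a
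semipositive form $\vartheta$ which is positive on a dense open set. So
$\int\vartheta\wedge\zeta\wedge\overline\zeta\neq0$ for every nonzero
holomorphic $(n-1)$-form $\zeta$. Hence $\ell:H^{n-1,0}\to H^{n,1}$ is
injective, and it is bijective because $h^{n-1,0}=h^{n,1}$. The class
$\ell\wedge\Omega\in H^1(\widetilde Z_\Delta,\Omega^{n+1})$ is $dt$ times
a holomorphic section of the bundle $H^{n,1}$ over $\Delta$. After adding
a suitable $dt\wedge\zeta$ to $\Omega$, we therefore have
$\ell\wedge\Omega=0$. This means that
$$
d\log g_{\alpha\beta}\wedge\Omega=\gamma_\beta-\gamma_\alpha
$$
for holomorphic $(n+1)$-forms $\gamma_\alpha$ on the preimages of the
charts. By averaging, we may assume that $\Omega$ and the $\gamma_\alpha$
have character $\chi$.

\smallskip
{\em Step 3: the flow.}
For a local function $u$ on $Z_\Delta$ and a local section
$s=(s_\alpha)$ of $L$, with $s_\alpha=g_{\alpha\beta}s_\beta$, put
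$$
\xi(u)=\frac{du\wedge\Omega}{dt\wedge\Omega},\qquad
(\mathcal Ds)_\alpha=
\frac{ds_\alpha\wedge\Omega+s_\alpha\gamma_\alpha}{dt\wedge\Omega}.
$$
By $(*)$, these formulas define a derivation $\xi:\OO\to\OO(E)$ and an
operator $\mathcal D:\OO(L)\to\OO(L+E)$ on $Z_\Delta$. They satisfy
$\xi(t)=1$ and $\mathcal D(us)=\xi(u)s+u\mathcal Ds$. By this Leibniz
rule, $\mathcal D$ maps $\OO(L+cE)$ into $\OO(L+(c+2)E)$.

Let $\mathbf s$ be the column vector of the sections in (iii). It follows
that $\mathcal D\mathbf s=\Lambda(t)\mathbf s$ for a holomorphic matrix
$\Lambda(t)$. Solve $g'=\Lambda g$ with $g(0)=1$. Then
$\mathcal D(g^{-1}\mathbf s)=0$, so $\xi$ kills the ratios of the entries
of $g^{-1}\mathbf s$. Let $O$ be a small ball in $Z_0$ away from
$\Supp(B+N)$. For small $t$, the flow of $\xi$ is an open embedding
$\rho_t:O\to Z_t$, and
$$
\iota_t\circ\rho_t=g(t)\circ\iota_0 .
$$
As $F_0$ and $F_t$ are irreducible of dimension $n$, we get
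$g(t)(F_0)=F_t$.

Finally, $d\Omega=b(t)\,dt\wedge\Omega$ for a holomorphic function $b$, by
$(*)$ and (ii). The definition of $\xi$ says that
$\xi\lrcorner(dt\wedge\Omega)=\Omega$, so $\xi\lrcorner\Omega=0$. By
Cartan's formula, the Lie derivative of $\Omega$ along $\xi$ is
$b(t)\Omega$. Hence $\rho_t^*\theta_t$ is a constant multiple of
$\theta_0$, and $t\approx0$.
\end{proof}

\begin{lem}\label{descent}
After shrinking $U$, there are a smooth surjective morphism $q:U\to T$
onto a smooth variety, a unit $u\in\OO(U)^*$, and an integer $e>0$ such
that
$$
\varphi=\psi\circ q+\tfrac1{me}\log|u|^2 .
$$
Here $\psi$ is a smooth psh function on $T$, which is strictly psh at some
point if $\dim T>0$.
\end{lem}

\begin{proof}
The classes of a constructible equivalence relation on a complex affine
variety are the fibers of a constructible map to an affine space
(cf.~\cite[Theorem 3.2.20]{M}). Such a map is a morphism on a dense open
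set. So we may assume that the classes of $\approx$ are the fibers of a
smooth surjection $q:U\to T$ with $T$ smooth. We may also assume that some
subvariety $T'\subset U$ maps onto $T$ with finite fibers.

For fixed $t$ and $t'$, the numbers $\lambda$ with $(t,t',\lambda)\in R$
form a constructible set. By \eqref{change} it lies in a circle, so it is
finite. Hence
$$
R_t=\{(t',\lambda)\mid t'\in T',\ (t,t',\lambda)\in R\}
$$
is finite and nonempty. Over a dense open subset of $U$, the sets $R_t$
form a finite \'etale cover, say of degree $e$, and the norm
$u(t)=\prod_{R_t}\lambda$ is a unit. Averaging \eqref{change}, we get
$$
\varphi(t)-\frac1{me}\log|u(t)|^2=\frac1e\sum_{(t',\lambda)\in R_t}\varphi(t').
$$
If $(t_1,t,\lambda_1)\in R$, then
$(t',\lambda)\mapsto(t',\lambda_1\lambda)$ is a bijection
$R_t\to R_{t_1}$. So the right hand side is a function $\psi$ of $q(t)$.
It is smooth and psh by Lemma \ref{flat}, since $q$ has local holomorphic
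sections.

Suppose that $\dim T>0$ and that $i\partial\overline\partial\psi$ is
degenerate everywhere. On the open set where this closed $(1,1)$-form has
maximal rank, its kernel is an involutive distribution of nonzero complex
subspaces. By the Frobenius theorem, $\psi$ is harmonic on some embedded
disc in $T$. Lift a small piece of it to $U$. Then $\varphi$ is harmonic
on the lift, so $q$ is constant on it by Lemma \ref{flat}. This is a
contradiction.
\end{proof}

\section{The canonical bundle formula}\label{sec-cbf}

We recall two facts about a smooth projective variety $V$. In both, $F$ is
a line bundle on $V$ with a singular Hermitian metric of semipositive
curvature.
\begin{itemize}
\item[(I)] If the curvature is smooth and strictly positive on a nonempty
open set, then $F$ is big (cf.~\cite[Theorem 1.2]{B}).
\item[(II)] There are a divisor $H$ with a smooth metric and a constant
$C$, both independent of $F$ and its metric, with the following property.
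For every $x\in V$ at which the metric is finite, some
$\sigma\in H^0(V,F+H)$ has $\|\sigma(x)\|=1$ and $\int_V\|\sigma\|^2\leq C$.
This is the Ohsawa--Takegoshi theorem for a point
(cf.~\cite[proof of Theorem 1.11]{DEL}).
\end{itemize}

\begin{proof}[Proof of Theorem {\em\ref{cbf}}]
Conditions (a) and (b) pass to the Stein factorization of $f$. By Lemma
\ref{norm}, we may therefore assume that we are in Setting \ref{setting}.
We apply Lemma \ref{descent} and replace $m$, $\Phi$, $A$ by $me$,
$u\Phi^{\otimes e}$, $A+\frac1{me}\dv u$. Then $\varphi=\psi\circ q$.

Let $\overline W$ be a normal projective compactification of $W$. By
flattening (cf.~\cite[Lemma 7.3]{Vi}), there are a resolution
$\mu:W'\to\overline W$ and a smooth projective model $\overline T$ of $T$
such that $q:W'\to\overline T$ is a morphism and every prime divisor whose
image under $q$ has codimension at least two is $\mu$-exceptional. We
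shrink $U$ and $T$ so that they are open in $W'$ and $\overline T$. Let
$f':Z'\to W'$ be a model of $f$, with $Z'$ smooth and projective, such
that $Z'$ maps to $Z$ over $W$ and equals $Z$ over $U$.

\smallskip
{\em Step 1: an upper bound for $\varphi$.}
For each prime divisor $P\subset W'$, choose a prime divisor
$\widetilde P\subset Z'$ which maps onto $P$. At a general point of
$\widetilde P$, there are coordinates $(x_1,\dots,x_d,y_1,\dots,y_n)$ in
which $f'=(x_1^\nu,x_2,\dots,x_d)$ and $z=x_1^\nu$ is an equation of $P$.
There $|\theta|^{2/m}$ is comparable to
$|z|^{2c_P}|dy_1\wedge\dots\wedge dy_n|^2$ for some $c_P\in\mathbb Q$, and
$c_P=0$ if $P$ meets $U$. By integrating only over a polydisc in the $y$
variables, we see that
\begin{equation}\label{upper}
\varphi+c_P\log|z|^2\ \text{ is bounded above near a general point of }P.
\end{equation}

Suppose that $P$ comes from a divisor on $W$. Some component of $f^{-1}(P)$
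which dominates $P$ is not contained in $\Supp N$. Otherwise a function
with a simple pole along $P$ would lie in $f_*\OO_Z(kE)$ at the generic
point of $P$ for large $k$, contrary to (a). We take this component as
$\widetilde P$. Comparing orders along it in \eqref{Phi}, we get
\begin{equation}\label{cP}
c_P=\ord_P(A-K_W)-\frac{\nu-1+\ord_{\widetilde P}B}{\nu}\leq\ord_P(A-K_W).
\end{equation}

\smallskip
{\em Step 2: a divisor on $\overline T$.}
Define a $\mathbb Q$-divisor $M$ on $\overline T$ by
$$
\ord_QM=\min_{q(P)=Q}\frac{c_P}{\ord_Pq^*Q}
$$
for every prime divisor $Q$. Then $\ord_Pq^*M\leq c_P$ whenever $q(P)$ is
a divisor. This also holds if $q(P)=\overline T$. In that case
$\psi\circ q$ is bounded near a general point of $P$, so that $c_P\geq0$
by \eqref{upper}. By \eqref{cP} and the choice of $W'$,
\begin{equation}\label{eff}
\mu_*q^*M\leq A-K_W\quad\text{on }W.
\end{equation}

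Let $v$ be a local equation of $M$. At a general point of a divisor $P$
which attains the minimum for $Q$, the map $q$ is open and $q^*v$ has
order $c_P$. By \eqref{upper}, $\psi+\log|v|^2$ is thus locally bounded
above outside a subset of codimension two. Hence it extends to a psh
function. In other words, $e^{-\psi}$ is a singular metric on $M$ with
semipositive curvature.

\smallskip
{\em Step 3: approximation.}
We claim that there is an effective divisor $G$ on $\overline T$ such
that, for every sufficiently divisible $k>0$,
\begin{equation}\label{approx}
\|s_G\|^2e^{k\psi}\leq C_k\sum_j|g_j|^2 .
\end{equation}
Here the rational functions $g_j$ form a basis of $H^0(\overline T,kM)$,
$\|s_G\|$ is a smooth norm of the section defining $G$, and $C_k$ is a
constant.

This is clear if $\overline T$ is a point. Otherwise $M$ is big by (I). By
Kodaira's lemma, we can move the divisor $H$ of (II) in its linear
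equivalence class so that $k_0M=H+G$ with $G$ effective and integral.
Let $k$ be a multiple of $k_0$, and apply (II) to $F=(k-k_0)M$. The
resulting sections lie in $H^0(\overline T,kM)$. Their coefficients in the
basis $g_j$ are bounded independently of $x$, because the metric of $F$ is
bounded below by a smooth one. Hence, locally on $\overline T$,
$$
\|s_G\|^2e^{(k-k_0)\psi}\leq C'_k\,|v|^{2k_0}\sum_j|g_j|^2 .
$$
Since $e^\psi|v|^2$ is locally bounded, \eqref{approx} follows.

\smallskip
{\em Step 4: the boundary.}
Let $k\geq2$ be large and divisible, and let $g$ be a general linear
combination of the $g_j$. We put
$$
D_W=A-K_W+\tfrac1k\dv(q^*g)
$$
on $W$. Then $K_W+D_W\sim_{\mathbb Q}A$, and $D_W\geq0$ by \eqref{eff}.
Let $a$ be a local equation of $A$. By \eqref{approx} and Fubini's theorem,
$$
\Bigl(C_k\sum_j|g_j|^2\Bigr)^{-1/k}\Bigl|\frac\eta a\Bigr|^2
\leq\frac{e^{-\varphi}}{\|s_G\|^{2/k}}\Bigl|\frac\eta a\Bigr|^2
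=f_*\Bigl(\frac{|\Phi|^{2/m}}{\|s_G\|^{2/k}|a|^2}\Bigr).
$$
The pair $(Z,B-N)$ is sub klt. For large $k$, its crepant pull-back to
$Z'$ stays sub klt over $W$ when we add $\frac1k(q\circ f')^*G$. So the
right hand side is locally finite on $W$, and then so is the left hand
side.

On a suitable log resolution of $W$, the divisor of $g$ is the sum of a
fixed divisor, whose local equation has squared modulus comparable to
$\sum|g_j|^2$, and a general member $\Gamma$ of a free linear system. The
crepant pull-back of $D_W$ has simple normal crossing support by Bertini's
theorem. Its coefficient along $\Gamma$ is $1/k$, and the local finiteness
just proved says that its other coefficients are less than one. Thus
$(W,D_W)$ is klt.
\end{proof}

\begin{rem}
Let $\pi:Z\to V$ be a log resolution of a klt pair which is projective and
$\mathbb Q$-linearly log canonically trivial over $W$. Then $N$ is
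$\pi$-exceptional, so (a) holds. Condition (b) holds because
$\pi_*\OO_Z(L+kE)$ lies in the reflexive hull of $\pi_*\OO_Z(L)$. Thus
Theorem \ref{cbf} contains Ambro's formula over a projective base, as it
is quoted in \cite{FG}.
\end{rem}

\section{Subadjunction for minimal lc centers}\label{sec-sub}

Let $(X,D)$ be an lc pair with $D$ an effective $\mathbb Q$-divisor, and
let $\pi:Y\to X$ be a projective log resolution. We write
$$
K_Y+B_Y-N_Y=\pi^*(K_X+D),
$$
where $B_Y$ and $N_Y$ are effective without common components. Then $N_Y$
is $\pi$-exceptional. A {\em stratum} is $Y$ itself or an irreducible
component of an intersection of components of $\lfloor B_Y\rfloor$. On a
stratum $Z$, we put $K_Z+B_Z=(K_Y+B_Y)|_Z$ by adjunction, and
$N_Z=N_Y|_Z$. The divisors $B_Z$ and $N_Z$ have no common components, and
their sum has simple normal crossing support.

\begin{lem}\label{poles}
Assume that $X$ is affine and $K_X+D\sim_{\mathbb Q}0$. Let $L$ be an
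ample divisor on $Y$. There is a constant $c$ such that, for every stratum
$Z$ and every integer $l\geq0$, each algebraic section of $\OO_Z(lL)$ over
$Z\setminus\Supp N_Z$ has poles of order at most $cl$.
\end{lem}

\begin{proof}
First let $Z=Y$. Since $\pi$ is birational and $X$ is affine, there is a
nonzero $s\in H^0(Y,-L)$. If $\sigma$ is a section as in the statement,
then the function $\sigma s^l$ is regular outside an exceptional divisor.
It is regular on $Y$ because $X$ is normal. So we can take for $c$ the
largest order of $s$ along a component of $N_Y$.

Now assume the bound on a stratum $Z$. We prove it, with the same $c$, on
a component $S$ of $\lfloor B_Z\rfloor$. Write $B=B_Z$ and $N=N_Z$. Regard
the given section $\sigma\neq0$ as an element of $H^0(S,lL+kN)$, with zero
divisor $\Sigma$. Here $k$ is chosen so that $kB$ and $kN$ are integral
and $k(K_Z+B)\sim kN$. For $j=ak+i$ with $a\geq 0$ and $0\leq i<k$, put
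$$
P_j=(b+al)L+jK_Z+\lfloor jB\rfloor\sim P_i+a(lL+kN),
$$
where $b$ is so large that $P_0,\dots,P_{k-1}$ are ample and free. We
claim that, for every $\tau\in H^0(Z,P_i)$, the section $\sigma^a\tau|_S$
extends to a section of $P_j$ on $Z$.

This is trivial for $j=0$. Assume it for $j$. Taking $\tau$ general, we
get $\Theta\in|P_j|$ with $\Theta|_S=a\Sigma+\Gamma$, where $\Gamma$ is
smooth and transversal to $(B-S+N)|_S$. Write
$\lfloor(j+1)B\rfloor-\lfloor jB\rfloor=S+C$, so that $C$ is reduced and
supported on $B-S$. For rational numbers $0<\delta\ll\varepsilon\ll1$, put
$$
\Xi=(1-\varepsilon)\Theta+\varepsilon akN+(1-\delta)C .
$$
Then $P_{j+1}-(K_Z+S+\Xi)$ is $\mathbb Q$-linearly equivalent to
$\varepsilon P_i+\delta C$ plus a nonnegative multiple of $L$, so it is
ample. Let $\mathcal J$ denote the multiplier ideal. By relative
Kawamata--Viehweg vanishing on a log resolution of $(Z,S+\Xi)$, every
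section of $\OO_S(P_{j+1})\otimes\mathcal J(S,\Xi|_S)$ extends to $Z$
(cf.~\cite[Section 9.5.A]{L}). We have
$$
\Xi|_S\leq a\Sigma+
\bigl((1-\varepsilon)\Gamma+\varepsilon akN|_S+(1-\delta)C|_S\bigr),
$$
and the divisor in parentheses has simple normal crossing support and
coefficients less than one. Hence
$\mathcal J(S,\Xi|_S)\supset\OO_S(-a\Sigma)$. The sections to be extended
at stage $j+1$ are divisible by $\sigma^a$, so the claim follows.

Take $j=ak$, and take $\tau\in H^0(Z,bL)$ which vanishes on no component
of $N|_S$. The extension of $\sigma^a\tau|_S$ is a section of $(b+al)L$
over $Z\setminus\Supp N$, so its poles have order at most $c(b+al)$. By
restricting to $S$, we see that the poles of $\sigma$ have order at most
$cl+cb/a$. We conclude by letting $a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{main}}]
A minimal lc center is normal. This is a consequence of vanishing theorems
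and does not involve the minimal model program
(cf.~\cite[Theorem 2.4 (4)]{F}).

Suppose that $\mathbb K=\mathbb Q$. The lc centers of $(X,D)$ are the
images of the strata other than $Y$. Choose a stratum $Z$ which is minimal
among those with $\pi(Z)=W$. A smaller stratum would map onto an lc center
inside $W$, hence onto $W$. Therefore $\lfloor B_Z\rfloor=0$. For
$f=\pi|_Z:Z\to W$, we have
$$
K_Z+B_Z-N_Z\sim_{\mathbb Q}f^*\bigl((K_X+D)|_W\bigr).
$$
Let $L$ be very ample on $Y$. We apply Lemma \ref{poles} over the affine
open subsets of $X$ on which $K_X+D\sim_{\mathbb Q}0$. The case $l=0$ gives
condition (a), and the case $l=1$ gives condition (b). Theorem \ref{cbf}
now yields $D_W$.

Suppose that $\mathbb K=\mathbb R$. In the space of $\mathbb R$-divisors
supported on $\Supp D$, let $\mathcal A$ be the smallest affine subspace
which is defined over $\mathbb Q$ and contains $D$. That $K_X+D'$ be
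$\mathbb R$-Cartier is a rational affine condition on $D'$, so it holds on
$\mathcal A$. On a fixed log resolution, the coefficients of the crepant
pull-back of $D'$ are rational affine functions on $\mathcal A$. Those
which equal one at $D$ are identically one, and the others stay less than
one near $D$. Hence $D$ is a convex combination $\sum r_iD_i$ of effective
$\mathbb Q$-divisors such that each $(X,D_i)$ is lc with the same lc
centers as $(X,D)$. The rational case gives klt boundaries $D_{i,W}$ on
$W$, and we put $D_W=\sum r_iD_{i,W}$.

The last assertion holds because klt singularities are rational
(cf.~\cite[Theorem 5.22]{KM}).
\end{proof}

\end{document}
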